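# On the Cost of Not Knowing a Quasi-Static MIMO Fading Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a bounded term, the logarithm of the size of the largest code of blocklength $n$ and error probability $\epsilon$ for a quasi-static multiple-input multiple-output (MIMO) fading channel whose realization is known at neither end. It equals $nC_\epsilon+\frac{1-d}{2}\log n+O(1)$, where $C_\epsilon$ is the outage capacity. With $N$ receive antennas, and with $m$ the smallest rank of an outage-optimal input covariance, $d=m^2$ if $m\le N$ and $d=2mN-N^2$ otherwise. This identifies the $O(\log n)$ term in the expansion of Yang, Durisi, Koch, and Polyanskiy (2014). The result holds for all antenna numbers, signal-to-noise ratios, and error probabilities, and for a class of fading laws that includes Rayleigh and Rician fading. When the receiver knows the channel, we show that the coefficient of $\log n$ is at least $1/2$, with equality for one transmit antenna or for small $\epsilon$. In these cases, not knowing the channel costs $\frac d2\log n+O(1)$ nats per codeword.

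## I. Introduction

A short packet often fits within one coherence interval of a wireless channel. The fading is then random but constant over the codeword, or *quasi-static*. As the blocklength $n$ grows, the largest rate compatible with error probability $\epsilon$ tends to the outage capacity $C_\epsilon$ [1], [2]. This limit is the same with and without channel state information (CSI) at the receiver, because a vanishing fraction of the symbols suffices to learn the channel. The cost of learning it, a central concern in short-packet communication [3], is thus visible only in lower-order terms.

Let $K^*(n,\epsilon)$ be the largest code size. For the Gaussian channel without fading, with capacity $C_0$ and dispersion $V_0$, it is known [4], [5] that

$$\log K^*(n,\epsilon)=nC_0-\sqrt{nV_0}\,Q^{-1}(\epsilon)+\tfrac12\log n+O(1), \tag{1}$$

where $Q^{-1}$ is the inverse Gaussian tail function. For quasi-static MIMO channels, Yang, Durisi, Koch, and Polyanskiy [6] proved under smoothness conditions that

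$$\log K^*(n,\epsilon)=nC_\epsilon+O(\log n), \tag{2}$$

both with and without CSI. The term of order $\sqrt n$ is absent, so the logarithmic term is the *leading* correction to outage capacity. However, (2) gives neither its size nor its sign, and does not distinguish a receiver that knows the channel from one that does not.

Later expansions, with CSI [7] and without it [8], [9], concern codewords that span a growing number of independent fading blocks. To our knowledge, the logarithmic term in (2) has remained undetermined. One obstacle is that the outage-optimal input covariance is not known in general [2], [10].

*Contributions:* We prove that, without CSI,

$$\log K^*(n,\epsilon)=nC_\epsilon+\frac{1-d}{2}\log n+O(1), \tag{3}$$

with $d$ as in Table I. The converse applies to all codes and uses no information on the optimal covariances other than their smallest rank. We also show that receiver CSI increases $\log K^*$ by at least $\frac d2\log n+O(1)$, and by exactly this amount at small error probabilities.

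The converse is in the spirit of the high-SNR capacity analysis of Yang, Durisi, and Riegler [11], which builds on the geometry described by Zheng and Tse [12]. In [11], a duality bound is evaluated for an isotropic output law whose singular values are split into a signal group and a noise group. The bound is then matched through a relation between matrix-variate Beta and Wishart distributions. We use a similar split into signal and noise in the limit of large blocklength at fixed SNR, and our proof has three main features.

- The auxiliary output law is concentrated on the outage boundary. This gains $\frac12\log n$ in the converse.
- Weak transmit eigenmodes receive heavy-tailed weights, which makes the converse uniform over all input covariances.
- The decoder uses only the signal singular vectors of the output. Its pairwise error probability is then a Beta probability that is bounded by a Wishart integral.

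Beta variables already appear in the subspace decoder of [6]. Mixtures over nets with decaying weights were used for discrete channels by Tomamichel and Tan [13]. A cost of $\frac12\log n$ per unknown real parameter is familiar from universal source coding [14].

*Notation:* Boldface letters denote matrices and vectors, $(\cdot)^{\mathsf H}$ is Hermitian transposition, and $\|\cdot\|$ is the Frobenius norm. Logarithms are natural. The complex multivariate Gamma function is $\Gamma_k(a)=\pi^{k(k-1)/2}\prod_{i=1}^k\Gamma(a-i+1)$. The letter $c$ denotes positive constants that may change at each occurrence. They depend on the antenna numbers, the fading law, the SNR, and $\epsilon$, but not on $n$ or on the code.

## II. System Model and Known Results

### A. System Model

With $M$ transmit and $N$ receive antennas, the output is

$$\mathbf Y=\mathbf X\mathbf H+\mathbf W. \tag{4}$$

Here $\mathbf X\in\mathbb C^{n\times M}$ is the codeword, $\mathbf H\in\mathbb C^{M\times N}$ is the fading matrix, and $\mathbf W$ is independent noise with i.i.d. $\mathcal{CN}(0,1)$ entries. We assume that $\mathbf H$ has a positive, twice continuously differentiable probability density function (pdf) $\mathsf f$ such that

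$$\mathsf f(\mathbf H)+\|\nabla \mathsf f(\mathbf H)\|\le a_1e^{-a_2\|\mathbf H\|^2} \tag{5}$$

for some $a_1,a_2>0$. Every Rayleigh or Rician law with nonsingular covariance satisfies this assumption.

Messages are equiprobable, and every codeword satisfies $\|\mathbf X\|^2\le n\rho$, with $\rho>0$ fixed. The error probability, averaged over the message, $\mathbf H$, and $\mathbf W$, must not exceed $\epsilon\in(0,1)$. We write $K^*_{\rm no}(n,\epsilon)$ for the largest code size when the decoder observes $\mathbf Y$, and $K^*_{\rm rx}(n,\epsilon)$ when it observes $(\mathbf Y,\mathbf H)$. The encoder never knows $\mathbf H$.

Let $\mathcal Q=\{\mathbf Q\succeq\mathbf 0:\operatorname{tr}\mathbf Q=\rho\}$ and

$$F_{\mathbf Q}(R)=\mathbb P\big[\log\det(\mathbf I+\mathbf H^{\mathsf H}\mathbf Q\mathbf H)\le R\big].$$

The log-determinant increases strictly along almost every ray. Hence $F_{\mathbf Q}(R)$ is continuous in $(\mathbf Q,R)$ and strictly increasing in $R>0$. The outage capacity $C_\epsilon>0$ is the unique solution of $\min_{\mathbf Q\in\mathcal Q}F_{\mathbf Q}(C_\epsilon)=\epsilon$. We abbreviate $C=C_\epsilon$ and $F_{\mathbf Q}=F_{\mathbf Q}(C)$, and call $\mathbf Q$ *optimal* if $F_{\mathbf Q}=\epsilon$.

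**Table I.** Parameters used throughout the paper.

| Parameter | Definition |
|---|---|
| $m$ | smallest rank of an optimal $\mathbf Q$ |
| $k$ | $\min\{m,N\}$ |
| $\ell$ | $2kN-k^2$ |
| $d$ | $2mN-\ell=2mk-k^2$ |

### B. Two Nonasymptotic Bounds

The first bound is the finite-blocklength form of the duality bound.

**Lemma 1** ([15], [16]). *Let $\mathsf p(\cdot\,|\mathbf X)$ be the conditional pdf of the channel output $y$, and let $\mathsf q>0$ satisfy $\int\mathsf q\le c_{\mathsf q}$. For every code with codewords $\mathbf X_1,\dots,\mathbf X_K$ and error probability at most $\epsilon$, and for every real $\gamma$,*

$$\epsilon\ge\min_j\mathbb P\Big[\log\frac{\mathsf p(y|\mathbf X_j)}{\mathsf q(y)}\le\gamma\ \Big|\ \mathbf X_j\Big]-\frac{c_{\mathsf q}e^\gamma}{K}.$$

The second is the random-coding union bound, whose proof applies to any decoding metric.

**Lemma 2** ([4]). *Fix an input distribution and a decoding metric. Let $p_{\rm e}$ be the conditional probability, given the transmitted codeword and the output, that an independently drawn codeword scores at least as well as the transmitted one. Then some code of size $K$ has error probability at most $\mathbb E[\min\{1,Kp_{\rm e}\}]$.*

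## III. Maximal Code Size at Large Blocklength

### A. Asymptotic Characterization Without CSI

**Theorem 1.** *For all $M,N\ge1$, $\rho>0$, and $\epsilon\in(0,1)$,*

$$\log K^*_{\rm no}(n,\epsilon)=nC_\epsilon+\frac{1-d}{2}\log n+O(1),\qquad n\to\infty.$$

*Proof:* See Section IV. ∎

The number $d$ has a simple interpretation. An input of rank $m$ sees an effective channel $\mathbf G\in\mathbb C^{m\times N}$, which has $2mN$ real parameters. The matrix $\mathbf Y^{\mathsf H}\mathbf Y/n$ estimates $\mathbf I+\mathbf G^{\mathsf H}\mathbf G$ whichever codeword was sent, and so reveals $\ell$ of them. The other $d$ parameters describe a rotation of $\mathbf G$, which cannot be told apart from a rotation of the codeword.

With one transmit antenna, $d=1$ and there is no logarithmic term, for any $N$. With one receive antenna, the term is $-(m-1)\log n$. For $N\ge m$ it is $-\frac12(m^2-1)\log n$, so the coefficient depends on a large receive array only through $m$.

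### B. Rates Achievable with Receiver CSI

**Theorem 2.** *For all $M,N,\rho,\epsilon$,*

$$\log K^*_{\rm rx}(n,\epsilon)\ge nC_\epsilon+\tfrac12\log n+O(1). \tag{6}$$

*Equality holds if there exist $\mathbf Q_*\in\mathcal Q$ and $\mu>0$ such that*

$$F_{\mathbf Q}\ge\epsilon+\mu\|\mathbf Q-\mathbf Q_*\|^2\quad\text{for all }\mathbf Q\in\mathcal Q. \tag{7}$$

*Proof:* See Appendix B. ∎

### C. A Coding Scheme That Attains Theorem 1

#### 1) Matrix-variate distributions

A random matrix with orthonormal columns is called *isotropic* if its law is invariant under left multiplication by unitary matrices. We need the following standard facts [17], [18].

**Lemma 3.** *Let $k\le m$ and $n\ge m+k$. Let $\mathbf U\in\mathbb C^{n\times k}$ be a fixed matrix with orthonormal columns, and let $\mathbf\Phi\in\mathbb C^{n\times m}$ be isotropic.*

1. *The matrix $\mathbf B=\mathbf U^{\mathsf H}(\mathbf I-\mathbf\Phi\mathbf\Phi^{\mathsf H})\mathbf U$ has the matrix-variate Beta pdf*
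$$\frac{\Gamma_k(n)}{\Gamma_k(n-m)\Gamma_k(m)}\det(\mathbf B)^{n-m-k}\det(\mathbf I-\mathbf B)^{m-k},\qquad\mathbf 0\prec\mathbf B\prec\mathbf I.$$
2. *If $m=k$, the matrix $\mathbf B=\mathbf\Phi^{\mathsf H}\mathbf U$ has pdf*
$$\frac{\Gamma_k(n)}{\pi^{k^2}\Gamma_k(n-k)}\det(\mathbf I-\mathbf B^{\mathsf H}\mathbf B)^{n-2k},\qquad \mathbf B^{\mathsf H}\mathbf B\prec\mathbf I.$$
3. *For $\nu\ge k$, the Wishart integral over $k\times k$ Hermitian matrices is*
$$\int_{\mathbf R\succ\mathbf 0}\det(\mathbf R)^{\nu-k}e^{-\operatorname{tr}\mathbf R}\,d\mathbf R=\Gamma_k(\nu).$$

#### 2) The code and its decoder

Take an optimal $\mathbf Q$ of rank $m$ and write $\mathbf Q=\mathbf P^{\mathsf H}\mathbf P$ with $\mathbf P\in\mathbb C^{m\times M}$. The codewords are $\sqrt n\,\mathbf\Phi_j\mathbf P$, where the $\mathbf\Phi_j\in\mathbb C^{n\times m}$ are independent and isotropic. This is precoded unitary space-time modulation [19].

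Let $\mathbf S=\mathbf Y^{\mathsf H}\mathbf Y/n$, and let the columns of $\mathbf V$ be $k$ leading orthonormal eigenvectors of $\mathbf S$. The decoder selects the index that minimizes

$$a_j=\tfrac1n\|(\mathbf I-\mathbf\Phi_j\mathbf\Phi_j^{\mathsf H})\mathbf Y\mathbf V\|^2.$$

**Lemma 4.** *Let $a$ be the metric of the transmitted codeword. Put $\nu=n-m$, $\tilde{\mathbf S}=\mathbf V^{\mathsf H}\mathbf S\mathbf V$, and*

$$J=\log\det\tilde{\mathbf S}-k\log(a/k). \tag{8}$$

*For large $n$, we have $p_{\rm e}\le c\,n^{(d-1)/2}e^{-\nu J}$.*

*Proof:* Write $\mathbf Y\mathbf V=\sqrt n\,\mathbf U\tilde{\mathbf S}^{1/2}$, where $\mathbf U$ has orthonormal columns. An independent codeword has metric $\operatorname{tr}\mathbf R$, where $\mathbf R=\tilde{\mathbf S}^{1/2}\mathbf B\tilde{\mathbf S}^{1/2}$ and $\mathbf B$ is as in Lemma 3, part 1. The map $\mathbf B\mapsto\mathbf R$ has Jacobian $\det(\tilde{\mathbf S})^k$, and $\det(\mathbf I-\mathbf B)^{m-k}\le1$. Hence

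$$p_{\rm e}\le\frac{\Gamma_k(n)\det(\tilde{\mathbf S})^{-\nu}}{\Gamma_k(\nu)\Gamma_k(m)}\int_{\mathbf R\succ\mathbf 0,\ \operatorname{tr}\mathbf R\le a}\det(\mathbf R)^{\nu-k}\,d\mathbf R.$$

The integral is homogeneous of degree $k\nu$ in $a$. By part 3, it therefore equals $\Gamma_k(\nu)a^{k\nu}/\Gamma(k\nu+1)$. Stirling's formula gives

$$\Gamma_k(n)\le c\,n^{kn-k^2/2}e^{-kn},\qquad\Gamma(k\nu+1)\ge c\,k^{k\nu}n^{k\nu+1/2}e^{-kn}.$$

The resulting power of $n$ is $km-k^2/2-1/2=(d-1)/2$. ∎

### D. Gain from Receiver CSI

**Corollary 1.** *For all $M,N,\rho,\epsilon$,*

$$\log K^*_{\rm rx}(n,\epsilon)-\log K^*_{\rm no}(n,\epsilon)\ge\frac d2\log n+O(1).$$

*Equality holds, with $m=M$, if $M=1$ or if $\epsilon$ is below a positive threshold that depends on $\mathsf f$, $\rho$, $M$, and $N$.*

*Proof:* The inequality follows from Theorems 1 and 2. For $M=1$, the set $\mathcal Q$ is a single point and (7) is trivial. It remains to prove (7), with $\mathbf Q_*\succ\mathbf 0$, for small $\epsilon$, that is, for small $C$.

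Let $\mathcal D_R=\{\mathbf G\in\mathbb C^{M\times N}:\log\det(\mathbf I+\mathbf G^{\mathsf H}\mathbf G)\le R\}$, and put $u_R(\mathbf Q)=F_{\mathbf Q}(R)/(\mathsf f(\mathbf 0)\operatorname{vol}\mathcal D_R)$ for all $\mathbf Q\succeq\mathbf 0$. For $\mathbf Q\succ\mathbf 0$,

$$F_{\mathbf Q}(R)=\det(\mathbf Q)^{-N}\int_{\mathcal D_R}\mathsf f(\mathbf Q^{-1/2}\mathbf G)\,d\mathbf G.$$

As $R\to0$, the set $\mathcal D_R$ shrinks to the origin. Hence $u_R$ converges to $u_0(\mathbf Q)=\det(\mathbf Q)^{-N}$, together with its first two derivatives, uniformly on compact sets of positive definite matrices. The Hessian of $u_0$ is positive definite.

Choose $\delta\in(0,\rho/M)$ so small that $u_0(\mathbf Q+\delta\mathbf I)\ge3u_0(\rho\mathbf I/M)$ for every $\mathbf Q\in\mathcal Q$ with smallest eigenvalue at most $\delta$. For small $R$, all such $\mathbf Q$ satisfy

$$u_R(\mathbf Q)\ge u_R(\mathbf Q+\delta\mathbf I)\ge2u_R(\rho\mathbf I/M).$$

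On the compact convex set $\{\mathbf Q\in\mathcal Q:\mathbf Q\succeq\delta\mathbf I\}$, the function $u_R$ is strongly convex for small $R$. Since $\mathcal Q$ is bounded, these two facts give (7). ∎

## IV. Proof of Theorem 1

Near the outage boundary, a bounded change in $\log K$ changes the error probability by order $1/n$. Both bounds therefore require probabilities to be evaluated with error $O(1/n)$. We first set up coordinates in which this can be done.

### A. Coordinates at the Outage Boundary

Define

$$\mathcal B=\{\mathbf\Sigma\succeq\mathbf I_N:\log\det\mathbf\Sigma=C\}.$$

For $\mathbf\Omega\succeq\mathbf 0$ of unit trace, let $\vartheta(\mathbf\Omega)$ solve $\log\det(\mathbf I+\vartheta\mathbf\Omega)=C$. This log-determinant lies between $\log(1+\vartheta)$ and $\vartheta$, so $C\le\vartheta(\mathbf\Omega)\le e^C-1$. Its derivative in $\vartheta$ at the solution is at least $e^{-C}$. By the implicit function theorem, $\vartheta(\cdot)$ is Lipschitz.

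For nonzero $\mathbf\Omega\succeq\mathbf 0$, let $\mathbf\Sigma[\mathbf\Omega]$ be the point of $\mathcal B$ of the form $\mathbf I+t\mathbf\Omega$ with $t>0$. Normalizing traces gives

$$\|\mathbf\Sigma[\mathbf\Omega]-\mathbf\Sigma[\mathbf\Omega']\|\le c\,\|\mathbf\Omega-\mathbf\Omega'\|/\operatorname{tr}\mathbf\Omega. \tag{9}$$

Consider a codeword $\mathbf X=\sqrt n\,\mathbf\Phi\mathbf P$, where $\mathbf\Phi$ has at most $M$ orthonormal columns and $\mathbf Q=\mathbf P^{\mathsf H}\mathbf P\in\mathcal Q$. Let $\hat{\mathbf H}=\mathbf H/\|\mathbf H\|$. Write $\mathbf H=s\mathbf H_0$, where $s>0$ is chosen so that $\log\det(\mathbf I+\mathbf H_0^{\mathsf H}\mathbf Q\mathbf H_0)=C$. Then outage is the event $s\le1$. Put

$$v=\log s,\quad\mathbf G=\mathbf P\mathbf H,\quad\mathbf G_0=\mathbf P\mathbf H_0,\quad\mathbf\Sigma_0=\mathbf I+\mathbf G_0^{\mathsf H}\mathbf G_0,\quad\kappa=\operatorname{tr}(\mathbf\Sigma_0^{-1}\mathbf G_0^{\mathsf H}\mathbf G_0).$$

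For fixed $\mathbf P$, the quantities $\mathbf H_0$, $\mathbf G_0$, $\mathbf\Sigma_0$, and $\kappa$ depend only on $\hat{\mathbf H}$. Moreover,

$$C\le\|\mathbf G_0\|^2\le e^C-1,\qquad Ce^{-C}\le\kappa\le N. \tag{10}$$

The noise enters through

$$\mathbf A=\mathbf\Phi^{\mathsf H}\mathbf W,\qquad\mathbf D=(\mathbf W^{\mathsf H}\mathbf W-n\mathbf I)/\sqrt n,\qquad\Lambda=1+\|\mathbf A\|+\|\mathbf D\|.$$

Both matrices have mean zero, and $\mathbb E\Lambda^2\le c$. In this notation,

$$\mathbf S=\mathbf I+\mathbf G^{\mathsf H}\mathbf G+(\mathbf G^{\mathsf H}\mathbf A+\mathbf A^{\mathsf H}\mathbf G+\mathbf D)/\sqrt n. \tag{11}$$

Define

$$Z(\mathbf G)=\operatorname{tr}\big[(\mathbf I+\mathbf G^{\mathsf H}\mathbf G)^{-1}(\mathbf G^{\mathsf H}\mathbf A+\mathbf A^{\mathsf H}\mathbf G+\mathbf D)\big]-\operatorname{tr}\mathbf D,\qquad Z_0=Z(\mathbf G_0).$$

In the singular bases of $\mathbf G$, this is a linear combination of entries of $\mathbf A$ and $\mathbf D$. The coefficients are $2\sigma/(1+\sigma^2)$ and $-\sigma^2/(1+\sigma^2)$, where $\sigma$ runs over the singular values. These functions and their derivatives with respect to $\log\sigma$ are bounded. Therefore

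$$\mathbb E[Z_0|\hat{\mathbf H}]=0,\qquad|Z_0|\le c\Lambda,\qquad|Z(\mathbf G)-Z_0|\le c\Lambda|v|. \tag{12}$$

By *noise variables* we mean $\mathbf W$, $\mathbf\Phi$, and any auxiliary variables, all jointly independent of $\mathbf H$. For a function of $\hat{\mathbf H}$ and the noise variables, $\bar{\mathbb E}$ denotes expectation with $\hat{\mathbf H}$ taken uniform on the unit sphere. Given a constant $c_0>0$, set

$$\varphi(s)=n\kappa(s^2-1)+\sqrt n\,Z_0+c_0\sqrt n\,\Lambda|s-1|,$$

$$\psi(v)=2n\kappa v+\sqrt n\,Z_0-c_0\sqrt n\,\Lambda|v|.$$

**Lemma 5.** *Fix $c_0$. For every sufficiently small $\delta>0$, there are constants $c_1,c_2,n_0>0$, independent of $\mathbf Q$, with the following property. Let $\eta\ge0$ be a function of $\hat{\mathbf H}$ and the noise variables, and let $\mathcal G=\{\Lambda^2+\eta\le\delta n\}$. Let $\Theta$ be a random variable, $x\ge0$, and $n\ge\max\{n_0,x^2\}$.*

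1. *If $\Theta\le\varphi(s)+\eta$ on $\mathcal G\cap\{s\le2\}$, then*
$$\mathbb P[\Theta\le x]\ge F_{\mathbf Q}+\frac{c_1x-c_2(1+\bar{\mathbb E}\eta)}{n}.$$
2. *If $\Theta\ge\psi(v)-\eta$ on $\mathcal G\cap\{s\ge1/2\}$, then*
$$\mathbb P[\Theta\le-x]\le F_{\mathbf Q}-\frac{c_1x-c_2(1+\bar{\mathbb E}\eta)}{n}.$$

*Proof:* See Appendix A. ∎

### B. Upper Bound

By appending one symbol to each codeword, we can make the power constraint hold with equality. Replacing $n$ by $n+1$ affects only the $O(1)$ term. We may thus assume that every codeword has $\mathbf Q=\mathbf X^{\mathsf H}\mathbf X/n\in\mathcal Q$.

Let $\lambda_1\ge\dots\ge\lambda_M$ and $\mathbf u_1,\dots,\mathbf u_M$ be the eigenvalues and eigenvectors of $\mathbf Q$, so that $\lambda_1\ge\rho/M$. We take $\mathbf P$ with rows $\sqrt{\lambda_j}\,\mathbf u_j^{\mathsf H}$.

The auxiliary output law will be a mixture of the Gaussian pdfs

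$$\mathsf p_{\mathbf\Sigma}(\mathbf Y)=\pi^{-nN}\det(\mathbf\Sigma)^{-n}e^{-n\operatorname{tr}(\mathbf\Sigma^{-1}\mathbf S)},\qquad\mathbf\Sigma\in\mathcal B.$$

**Lemma 6.** *Let $\hat{\mathbf\Sigma}\in\mathcal B$ satisfy $\|\hat{\mathbf\Sigma}-\mathbf\Sigma_0\|\le c/\sqrt n$. If $c_0$ is large enough, then for $s\le2$,*

$$\log\frac{\pi^{-nN}e^{-\|\mathbf W\|^2}}{\mathsf p_{\hat{\mathbf\Sigma}}(\mathbf Y)}\le nC+\varphi(s)+c\Lambda.$$

*Proof:* Since $\|\mathbf W\|^2=nN+\sqrt n\operatorname{tr}\mathbf D$, the left-hand side equals

$$\begin{aligned}nC&+n\big[\operatorname{tr}(\hat{\mathbf\Sigma}^{-1}\mathbf\Sigma_0)-N\big]+n\operatorname{tr}\big[(\hat{\mathbf\Sigma}^{-1}-\mathbf\Sigma_0^{-1})(\mathbf S-\mathbf\Sigma_0)\big]\\&+\Big(n\operatorname{tr}\big[\mathbf\Sigma_0^{-1}(\mathbf S-\mathbf\Sigma_0)\big]-\sqrt n\operatorname{tr}\mathbf D\Big).\end{aligned}$$

The eigenvalues of $\hat{\mathbf\Sigma}^{-1}\mathbf\Sigma_0$ are $1+O(n^{-1/2})$ and have product one. Their sum is therefore $N+O(1/n)$, and the second term is at most $c$.

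By (10) and (11), $\|\mathbf S-\mathbf\Sigma_0\|\le c(|s-1|+\Lambda/\sqrt n)$. The third term is thus at most $c(\sqrt n|s-1|+\Lambda)$.

By (11), the last term equals

$$n\kappa(s^2-1)+\sqrt n\,Z_0+\sqrt n\,(s-1)\operatorname{tr}\big[\mathbf\Sigma_0^{-1}(\mathbf G_0^{\mathsf H}\mathbf A+\mathbf A^{\mathsf H}\mathbf G_0)\big],$$

and the trace is at most $c\Lambda$ in modulus. ∎

We now choose the mixture. The $k\times N$ upper-trapezoidal complex matrices with real diagonal form a real vector space of dimension $\ell$. Let $\mathcal N$ be an $n^{-1/2}$-net of its unit sphere with $|\mathcal N|\le c\,n^{(\ell-1)/2}$. Let $\mathcal L\cong\mathbb Z^{2N-1}$ be the set of row vectors of $N$ Gaussian integers whose first entry is real.

For $\mathbf T\in\mathcal N$ and $\mathbf a=(\mathbf a_{m+1},\dots,\mathbf a_M)\in\mathcal L^{M-m}$, put

$$\mathbf\Omega_{\mathbf T,\mathbf a}=\mathbf T^{\mathsf H}\mathbf T+\frac1n\sum_{j>m}\mathbf a_j^{\mathsf H}\mathbf a_j,$$

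and define

$$\mathsf q(\mathbf Y)=n^{-(\ell-1)/2}\sum_{\mathbf T,\mathbf a}\ \prod_{j>m}(1+\|\mathbf a_j\|)^{-2N}\ \mathsf p_{\mathbf\Sigma[\mathbf\Omega_{\mathbf T,\mathbf a}]}(\mathbf Y). \tag{13}$$

The matrix $\mathbf T$ models $k$ signal directions. The other directions contain only noise, unless some $\mathbf a_j$ is nonzero. Since the exponent $2N$ exceeds the dimension of $\mathcal L$, we have $\int\mathsf q\le c$.

To bound $\mathsf q$ from below, we keep one term of (13). Let $\mathbf g_j=\sqrt{\lambda_j}\,\mathbf u_j^{\mathsf H}\mathbf H$ be the rows of $\mathbf G$, and let $g^2=\sum_{j\le m}\|\mathbf g_j\|^2$. The QR decomposition gives a unit-norm trapezoidal matrix $\mathbf T_0$ with

$$\mathbf T_0^{\mathsf H}\mathbf T_0=g^{-2}\sum_{j\le m}\mathbf g_j^{\mathsf H}\mathbf g_j.$$

Choose $\mathbf T\in\mathcal N$ nearest to $\mathbf T_0$. For $j>m$, multiply $\sqrt n\,\mathbf g_j/g$ by a phase that makes its first entry real, and let $\mathbf a_j$ be the nearest point of $\mathcal L$.

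The matrix $\mathbf\Omega=\mathbf G^{\mathsf H}\mathbf G/g^2$ has trace at least one, and

$$\|\mathbf\Omega-\mathbf\Omega_{\mathbf T,\mathbf a}\|\le\frac{c}{\sqrt n}\Big(1+\sum_{j>m}\frac{\|\mathbf g_j\|}{g}\Big)\le\frac{c\operatorname{tr}\mathbf\Omega}{\sqrt n}.$$

Since $\mathbf\Sigma[\mathbf\Omega]=\mathbf\Sigma_0$, (9) shows that $\hat{\mathbf\Sigma}=\mathbf\Sigma[\mathbf\Omega_{\mathbf T,\mathbf a}]$ satisfies the hypothesis of Lemma 6.

Next, $\|\mathbf g_j\|\le\sqrt{\lambda_j}\|\mathbf H\|$ and $g\ge\sqrt{\rho/M}\,\|\mathbf u_1^{\mathsf H}\mathbf H\|$. Thus $1+\|\mathbf a_j\|\le c\sqrt{1+n\lambda_j}/\|\mathbf u_1^{\mathsf H}\hat{\mathbf H}\|$. With $\zeta=-\log\|\mathbf u_1^{\mathsf H}\hat{\mathbf H}\|\ge0$, we obtain

$$-\log\mathsf q(\mathbf Y)\le-\log\mathsf p_{\hat{\mathbf\Sigma}}(\mathbf Y)+\frac{\ell-1}{2}\log n+N\sum_{j>m}\log(1+n\lambda_j)+c(1+\zeta). \tag{14}$$

The value $\bar{\mathbb E}\zeta$ is finite and does not depend on $\mathbf u_1$.

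We turn to the channel law. By (5), $\mathsf f$ is at most a constant times the pdf of a matrix with i.i.d. $\mathcal{CN}(0,1/a_2)$ entries. Under that fading law, the columns of $\mathbf Y$ are independent Gaussian vectors with covariance $\mathbf I+\mathbf X\mathbf X^{\mathsf H}/a_2$. The inverse of this matrix dominates $\mathbf I-\mathbf\Phi\mathbf\Phi^{\mathsf H}$, and $\|(\mathbf I-\mathbf\Phi\mathbf\Phi^{\mathsf H})\mathbf Y\|^2=\|\mathbf W\|^2-\|\mathbf A\|^2$. Hence

$$\mathsf p(\mathbf Y|\mathbf X)\le c\,\pi^{-nN}e^{-\|\mathbf W\|^2+\Lambda^2}\prod_{j=1}^M(1+n\lambda_j)^{-N}. \tag{15}$$

When (14) and (15) are combined, the terms with $j>m$ cancel. Because $(\ell-1)/2-mN=-(d+1)/2$, Lemma 6 gives, for $s\le2$,

$$\Theta:=\log\frac{\mathsf p(\mathbf Y|\mathbf X)}{\mathsf q(\mathbf Y)}-nC+\frac{d+1}{2}\log n\le\varphi(s)+\eta,$$

where

$$\eta=c(\Lambda^2+\zeta)+mN\log^+\frac{n}{1+n\lambda_m},\qquad\log^+=\max\{\log,0\}.$$

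The optimal covariances form a compact set on which $\lambda_m>0$. By continuity, there exist $\lambda_0,\epsilon_1>0$ such that $F_{\mathbf Q}\ge\epsilon+\epsilon_1$ whenever $\lambda_m\le\lambda_0$. There are thus two cases:

- If $\lambda_m>\lambda_0$, then $\bar{\mathbb E}\eta\le c$ and $F_{\mathbf Q}\ge\epsilon$.
- If $\lambda_m\le\lambda_0$, then $\bar{\mathbb E}\eta\le c\log n$ and $F_{\mathbf Q}\ge\epsilon+\epsilon_1$.

By Lemma 5, part 1, there is a constant $x$ such that $\mathbb P[\Theta\le x]\ge\epsilon+1/n$ in both cases, for all large $n$ and all codewords. Lemma 1 with $\gamma=nC-\frac{d+1}{2}\log n+x$ now gives $1/n\le c\,e^\gamma/K$. That is,

$$\log K\le nC+\frac{1-d}{2}\log n+O(1).$$

### C. Lower Bound

We use the code of Section III-C, for which $F_{\mathbf Q}=\epsilon$ and $\mathbf G$ has rank $k$ almost surely.

#### 1) Preliminary results

Let $\mathbf\Sigma=\mathbf I+\mathbf G^{\mathsf H}\mathbf G$. Let the columns of $\mathbf V_0$ be $k$ leading orthonormal eigenvectors of $\mathbf\Sigma$, and put $\mathbf\Pi_0=\mathbf V_0\mathbf V_0^{\mathsf H}$ and $\mathbf\Pi=\mathbf V\mathbf V^{\mathsf H}$.

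**Lemma 7.** *For suitable $c_0$ and small $\delta$, the following hold on $\{\Lambda^2\le\delta n,\ s\ge1/2\}$:*

$$n\log\det(\mathbf V_0^{\mathsf H}\mathbf S\mathbf V_0)-\sqrt n\operatorname{tr}(\mathbf\Pi_0\mathbf D)\ge nC+\psi(v)-c\Lambda^2, \tag{16}$$

$$\sqrt n\,\big|\operatorname{tr}[(\mathbf\Pi-\mathbf\Pi_0)\mathbf D]\big|\le c\Lambda^2\chi. \tag{17}$$

*Here $\chi\ge0$ is a function of $\hat{\mathbf H}$ with $\bar{\mathbb E}\chi<\infty$.*

*Proof:* Let $\mathbf E=\mathbf V_0^{\mathsf H}\mathbf\Sigma^{-1/2}(\mathbf S-\mathbf\Sigma)\mathbf\Sigma^{-1/2}\mathbf V_0$. The matrix $\mathbf G\mathbf\Sigma^{-1/2}$ has operator norm at most one, so (11) gives $\|\mathbf E\|\le c\Lambda/\sqrt n\le1/2$. Using $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, we obtain

$$\log\det(\mathbf V_0^{\mathsf H}\mathbf S\mathbf V_0)\ge\log\det\mathbf\Sigma+\operatorname{tr}\mathbf E-c\Lambda^2/n.$$

On the kernel of $\mathbf\Pi_0$, the matrix $\mathbf G$ vanishes and $\mathbf\Sigma$ is the identity. Hence $\sqrt n\operatorname{tr}\mathbf E-\operatorname{tr}(\mathbf\Pi_0\mathbf D)=Z(\mathbf G)$.

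The function $v\mapsto\log\det(\mathbf I+e^{2v}\mathbf G_0^{\mathsf H}\mathbf G_0)$ is convex, with value $C$ and slope $2\kappa$ at zero. So $\log\det\mathbf\Sigma\ge C+2\kappa v$. Together with (12), this proves (16).

If $k=N$, then $\mathbf\Pi=\mathbf\Pi_0$ and we take $\chi=0$. Otherwise $k=m<N$, and we use a standard curvature argument [20]. Let $\sigma_m(\cdot)$ denote the $m$th largest singular value. Since $\operatorname{tr}[\mathbf S(\mathbf\Pi-\mathbf\Pi_0)]\ge0$,

$$\tfrac12\sigma_m(\mathbf G)^2\|\mathbf\Pi-\mathbf\Pi_0\|^2\le\operatorname{tr}[\mathbf\Sigma(\mathbf\Pi_0-\mathbf\Pi)]\le\|\mathbf S-\mathbf\Sigma\|\,\|\mathbf\Pi-\mathbf\Pi_0\|.$$

By (10) and (11), $\|\mathbf S-\mathbf\Sigma\|\le c(1+s)\Lambda/\sqrt n$ and $\sigma_m(\mathbf G)\ge c\,s\,\sigma_m(\mathbf P\hat{\mathbf H})$. For $s\ge1/2$, this gives (17) with $\chi=\sigma_m(\mathbf P\hat{\mathbf H})^{-2}$.

Finally, let $\mathbf H'$ have i.i.d. $\mathcal{CN}(0,1)$ entries, so that its direction is uniform and independent of its norm. The inverse of an $m\times m$ complex Wishart matrix with $N>m$ degrees of freedom and identity covariance has mean trace $m/(N-m)$ [21]. Consequently,

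$$\mathbb E[\|\mathbf H'\|^{-2}]\ \bar{\mathbb E}\chi=\mathbb E[\sigma_m(\mathbf P\mathbf H')^{-2}]\le\frac{m}{\lambda_m(N-m)}<\infty.\qquad∎$$

#### 2) The actual bound

The metric of the transmitted codeword satisfies

$$a\le\|\mathbf W\mathbf V\|^2/n=k+\operatorname{tr}(\mathbf\Pi\mathbf D)/\sqrt n.$$

Hence $k\log(a/k)\le\operatorname{tr}(\mathbf\Pi\mathbf D)/\sqrt n$. By eigenvalue interlacing, $\det\tilde{\mathbf S}\ge\det(\mathbf V_0^{\mathsf H}\mathbf S\mathbf V_0)$. Lemma 7 therefore gives

$$n(J-C)\ge\psi(v)-c\Lambda^2(1+\chi)\qquad\text{on }\{\Lambda^2\le\delta n,\ s\ge1/2\}. \tag{18}$$

Let $c_4$ be the constant in Lemma 4, and let $E$ be an independent exponential variable of mean one. Define

$$\Theta=-\frac n\nu\log\frac{p_{\rm e}}{c_4n^{(d-1)/2}}-nC-2E.$$

By Lemma 4 and (18), part 2 of Lemma 5 applies with $\eta=c\Lambda^2(1+\chi)+2E$, and $\bar{\mathbb E}\eta\le c$. So there is a constant $x\ge0$ such that $\mathbb P[\Theta\le-x]\le\epsilon$ for all large $n$.

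Take $K=\lfloor c_4^{-1}n^{(1-d)/2}e^{\nu C-x}\rfloor$. Then $\log(Kp_{\rm e})\le-x-(\nu/n)(\Theta+2E)$. For large $n$ we have $1\le n/\nu\le2$, and hence

$$\mathbb E[\min\{1,Kp_{\rm e}\}]=\mathbb P[\log(Kp_{\rm e})+E\ge0]\le\mathbb P[\Theta\le-x]\le\epsilon.$$

By Lemma 2, a code of this size with error probability at most $\epsilon$ exists. Since $\log K=nC+\frac{1-d}{2}\log n+O(1)$, Theorem 1 is proved. ∎

## V. Conclusions

The expansion in [6] places the best rate over a quasi-static MIMO channel within $O(n^{-1}\log n)$ of the outage capacity, with or without CSI. We have found the exact coefficient of this term when neither end knows the channel. It is $(1-d)/2$, where $d$ counts the real channel parameters that the output covariance does not reveal. Precoded unitary space-time modulation attains it, with a decoder that needs no knowledge of the fading law.

At small error probabilities, receiver CSI is worth $\frac d2\log n+O(1)$ nats per codeword. For $N\ge M$ this is $\frac{M^2}{2}\log n+O(1)$, although the channel has $2MN$ real parameters.

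We have not identified the $O(1)$ terms, which can matter at short blocklengths. With receiver CSI, we have proved only the lower bound (6) when condition (7) fails.

## Appendix A: Proof of Lemma 5

Let $u=\log\|\mathbf H\|$. With respect to Lebesgue measure times the uniform law on the sphere, the pair $(u,\hat{\mathbf H})$ has density

$$h(u,\hat{\mathbf H})=c\,e^{2MNu}\,\mathsf f(e^u\hat{\mathbf H}).$$

By (5), the quantities $h$, $|\partial_uh|$, and $\int h\,du$ are bounded. In particular, $\mathbb E\le c\,\bar{\mathbb E}$ on nonnegative functions of $\hat{\mathbf H}$ and the noise variables. Markov's inequality then gives

$$\mathbb P[\mathcal G^{\rm c}]\le c(1+\bar{\mathbb E}\eta)/(\delta n). \tag{19}$$

We have $v=u-u_0$, where $u_0=\log\|\mathbf H_0\|$ depends only on $\hat{\mathbf H}$. Let $b$ be a number, and let $\xi,\xi'$ be functions of $\hat{\mathbf H}$ and the noise variables with $\mathbb E[\xi|\hat{\mathbf H}]=0$. Integrate over $u$ first. Use Taylor's theorem for the shift $b/n+\xi/\sqrt n$, and the bound on $h$ for the further shift $\xi'/n$. The term linear in $\xi$ averages to zero, so

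$$\Big|\,\mathbb P\Big[v\le\frac bn+\frac{\xi}{\sqrt n}+\frac{\xi'}{n}\Big]-F_{\mathbf Q}-\frac{\beta b}{n}\Big|\le c\Big(\frac{b^2}{n^2}+\frac{\bar{\mathbb E}\xi^2+\bar{\mathbb E}|\xi'|}{n}\Big), \tag{20}$$

where $\beta=\bar{\mathbb E}\,h(u_0,\hat{\mathbf H})$.

The slope $\beta$ is bounded below uniformly in $\mathbf Q$. Indeed, $\|\mathbf P\hat{\mathbf H}\|^2$ is at most $\rho$ and has mean $\rho/M$ under the uniform law. It is therefore at least $\rho/(2M)$ with probability at least $1/(2M)$. On that event, (10) confines $\|\mathbf H_0\|=\|\mathbf G_0\|/\|\mathbf P\hat{\mathbf H}\|$ to a fixed compact subset of $(0,\infty)$. There $h\ge c$, because $\mathsf f$ is positive and continuous.

For a constant $c_3$ to be chosen, put $\omega=\eta+c_3\Lambda^2$ and

$$\tau_\pm=\pm\frac{x}{2Nn}-\frac{Z_0}{2\kappa\sqrt n}\mp\frac{\omega}{\kappa n}.$$

By (10), (12), and $x^2\le n$,

$$(4N+c_0)(n\tau_\pm^2+\Lambda^2)\le c'(\Lambda^2+\omega^2/n)$$

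for a constant $c'$ that does not depend on $c_3$. Choose $c_3=c'$. On $\mathcal G$ we have $\omega\le(1+c_3)\delta n$. Thus, for small $\delta$ and large $n$, on $\mathcal G$,

$$|\tau_\pm|\le\tfrac12,\qquad(4N+c_0)(n\tau_\pm^2+\Lambda^2)\le c_3\Lambda^2+\omega=2\omega-\eta. \tag{21}$$

*Part 1.* For $|\tau|\le1/2$ we have $e^{2\tau}-1\le2\tau+4\tau^2$ and $|e^\tau-1|\le2|\tau|$. Using $\kappa\le N$ and (21), we obtain on $\mathcal G$

$$\varphi(e^{\tau_+})\le2n\kappa\tau_++\sqrt n\,Z_0+(4N+c_0)(n\tau_+^2+\Lambda^2)\le x-\eta.$$

For small $\delta$, we also have $\varphi(0)\le-n\kappa+c\sqrt\delta\,n\le-\eta$ on $\mathcal G$. Since $\varphi$ is convex, $\varphi(s)+\eta\le x$ for all $0<s\le e^{\tau_+}$, and $e^{\tau_+}<2$. Hence

$$\mathbb P[\Theta\le x]\ge\mathbb P[v\le\tau_+]-\mathbb P[\mathcal G^{\rm c}].$$

The claim follows from (19) and (20).

*Part 2.* On $\mathcal G$, (21) gives

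$$\psi(\tau_-)\ge2n\kappa\tau_-+\sqrt n\,Z_0-c_0(n\tau_-^2+\Lambda^2)\ge-x+\eta.$$

For small $\delta$, the function $\psi$ is strictly increasing on $\mathcal G$. Also $e^{\tau_-}>1/2$. Hence $\Theta>-x$ on $\mathcal G\cap\{v>\tau_-\}$, and

$$\mathbb P[\Theta\le-x]\le\mathbb P[v\le\tau_-]+\mathbb P[\mathcal G^{\rm c}].$$

The claim again follows from (19) and (20). ∎

## Appendix B: Proof of Theorem 2

### A. Lower Bound

Use the codebook of Section III-C with minimum-distance decoding. Write $\mathbf G=\mathbf U_0\mathbf\Delta\mathbf V_0^{\mathsf H}$, where $\mathbf\Delta$ is the $k\times k$ diagonal matrix of nonzero singular values. The matrices $\mathbf\Psi_j=\mathbf\Phi_j\mathbf U_0$ are isotropic, and the decoder minimizes $\|\mathbf Y\mathbf V_0-\sqrt n\,\mathbf\Psi_j\mathbf\Delta\|^2/n$.

For the transmitted codeword, this metric equals $a=k+\operatorname{tr}(\mathbf\Pi_0\mathbf D)/\sqrt n$. In this appendix, set $\tilde{\mathbf S}=\mathbf V_0^{\mathsf H}\mathbf S\mathbf V_0$ and $\nu=n-2k$, and define $J$ by (8). We work on $\{\Lambda^2\le\delta n,\ s\ge1/2\}$. There, for small $\delta$, we have $a\le2k$, $\tilde{\mathbf S}\succeq\mathbf I/2$, and $\|\mathbf\Delta\|\ge c$. By (16), the bound (18) holds with $\chi=0$.

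For an independent isotropic $\mathbf\Psi$, let $\mathbf L=\mathbf\Psi^{\mathsf H}\mathbf Y\mathbf V_0/\sqrt n$. By Lemma 3, part 2, and a linear change of variables, the pdf of $\mathbf L$ is at most

$$c\,n^{k^2}\det(\tilde{\mathbf S})^{-\nu-k}\det(\tilde{\mathbf S}-\mathbf L^{\mathsf H}\mathbf L)^{\nu}$$

on $\{\mathbf L^{\mathsf H}\mathbf L\prec\tilde{\mathbf S}\}$, and zero elsewhere. The metric of $\mathbf\Psi$ is

$$\bar a=\operatorname{tr}(\tilde{\mathbf S}-\mathbf L^{\mathsf H}\mathbf L)+\|\mathbf L-\mathbf\Delta\|^2.$$

This is an affine function of $\mathbf L$ whose gradient has norm $2\|\mathbf\Delta\|$. When $\bar a\le a$, the arithmetic-geometric mean inequality, the bound $y\le e^{y-1}$, and $k/a\ge1/2$ give

$$\det(\tilde{\mathbf S}-\mathbf L^{\mathsf H}\mathbf L)\le(a/k)^k\exp\big[-\tfrac12\big(a-\bar a+\|\mathbf L-\mathbf\Delta\|^2\big)\big].$$

Integrate the pdf over $\{\bar a\le a\}$. Along the gradient of $\bar a$, the factor $e^{-\nu(a-\bar a)/2}$ contributes at most $1/(\nu\|\mathbf\Delta\|)$. The other $2k^2-1$ real coordinates contribute at most $(2\pi/\nu)^{k^2-1/2}$. Therefore

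$$p_{\rm e}\le c\,n^{-1/2}e^{-\nu J}.$$

The argument following (18) uses the bound on $p_{\rm e}$ only on $\{\Lambda^2\le\delta n,\ s\ge1/2\}$. It thus applies with $d$ replaced by $0$, and proves (6).

### B. Upper Bound

Assume (7), and reduce to codewords of equal energy as in Section IV-B. Let $\mathbf H_*$, $s_*$, and $\mathbf\Sigma_*$ be the quantities $\mathbf H_0$, $s$, and $\mathbf\Sigma_0$ associated with $\mathbf Q_*$. Let $\mathcal N'$ be a maximal $n^{-1/2}$-separated subset of $\mathcal B$. For the output $(\mathbf Y,\mathbf H)$, take

$$\mathsf q(\mathbf Y,\mathbf H)=\mathsf f(\mathbf H)\,\frac{\sqrt n}{1+n(s_*-1)^2}\sum_{\hat{\mathbf\Sigma}\in\mathcal N'}\big(1+\sqrt n\,\|\hat{\mathbf\Sigma}-\mathbf\Sigma_*\|\big)^{-N^2-1}\mathsf p_{\hat{\mathbf\Sigma}}(\mathbf Y).$$

The weights in the sum have bounded total, because $\mathcal N'$ is a separated subset of a real space of dimension $N^2$. The fraction has bounded mean. Indeed, it is at most $4/\sqrt n$ for $s_*<1/2$, and $s_*$ has a bounded pdf on $[1/2,\infty)$ by Appendix A. Hence $\int\mathsf q\le c$.

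Fix a codeword with covariance $\mathbf Q$. Put $r=\|\mathbf Q-\mathbf Q_*\|$ and

$$\theta=1\big/\min\big\{\operatorname{tr}(\hat{\mathbf H}^{\mathsf H}\mathbf Q\hat{\mathbf H}),\ \operatorname{tr}(\hat{\mathbf H}^{\mathsf H}\mathbf Q_*\hat{\mathbf H})\big\}.$$

Each trace is at least $(\rho/M)\|\mathbf u^{\mathsf H}\hat{\mathbf H}\|^2$ for some fixed unit vector $\mathbf u$, so $\bar{\mathbb E}\log(1+\theta)\le c$. By (9), $\|\mathbf\Sigma_0-\mathbf\Sigma_*\|\le c\theta r$.

With $\mathbf\Omega=\hat{\mathbf H}^{\mathsf H}\mathbf Q\hat{\mathbf H}$, we have $\|\mathbf H_0\|^2=\vartheta(\mathbf\Omega/\operatorname{tr}\mathbf\Omega)/\operatorname{tr}\mathbf\Omega$, and similarly for $\mathbf H_*$. Since $\vartheta$ is Lipschitz and lies in $[C,e^C-1]$, the ratio $s_*/s=\|\mathbf H_0\|/\|\mathbf H_*\|$ differs from one by at most $c\theta r$. For $s\le2$, it follows that

$$\log\big(1+n(s_*-1)^2\big)\le2\sqrt n\,|s-1|+2\log(1+c\sqrt n\,\theta r).$$

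Keep the term of the sum whose $\hat{\mathbf\Sigma}$ is nearest to $\mathbf\Sigma_0$. The joint pdf of the output is $\mathsf f(\mathbf H)\pi^{-nN}e^{-\|\mathbf W\|^2}$. Lemma 6, with $c_0$ increased by $2$, gives for $s\le2$

$$\Theta:=\log\frac{\mathsf p(\mathbf Y,\mathbf H|\mathbf X)}{\mathsf q(\mathbf Y,\mathbf H)}-nC+\tfrac12\log n\le\varphi(s)+\eta,$$

where $\eta=c\big[\Lambda+\log(1+\theta)+\log(1+\sqrt n\,r)\big]$. By Lemma 5, part 1, and (7),

$$\mathbb P[\Theta\le x]\ge\epsilon+\frac{c_1x+\mu nr^2-c-c\log(1+\sqrt n\,r)}{n}.$$

The function $y\mapsto\mu y^2-c\log(1+y)$ is bounded below on $[0,\infty)$. Hence, for a large constant $x$, the right-hand side is at least $\epsilon+1/n$ for every codeword. Lemma 1 with $\gamma=nC-\frac12\log n+x$ yields $\log K\le nC+\frac12\log n+O(1)$. ∎

## References

[1] E. Biglieri, J. Proakis, and S. Shamai, "Fading channels: Information-theoretic and communications aspects," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

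[2] İ. E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, 1999.

[3] G. Durisi, T. Koch, and P. Popovski, "Toward massive, ultrareliable, and low-latency wireless communication with short packets," *Proc. IEEE*, vol. 104, 2016.

[4] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[5] V. Y. F. Tan and M. Tomamichel, "The third-order term in the normal approximation for the AWGN channel," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[6] W. Yang, G. Durisi, T. Koch, and Y. Polyanskiy, "Quasi-static multiple-antenna fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[7] A. Collins and Y. Polyanskiy, "Coherent multiple-antenna block-fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[8] A. Lancho, T. Koch, and G. Durisi, "On single-antenna Rayleigh block-fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

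[9] C. Qi and T. Koch, "A high-SNR normal approximation for MIMO Rayleigh block-fading channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2020.

[10] E. Abbe, S.-L. Huang, and E. Telatar, "Proof of the outage probability conjecture for MISO channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[11] W. Yang, G. Durisi, and E. Riegler, "On the capacity of large-MIMO block-fading channels," *IEEE J. Sel. Areas Commun.*, vol. 31, 2013; arXiv:1202.0168.

[12] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[13] M. Tomamichel and V. Y. F. Tan, "A tight upper bound for the third-order asymptotics for most discrete memoryless channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[14] J. Rissanen, "Universal coding, information, prediction, and estimation," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

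[15] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[16] M. Hayashi and H. Nagaoka, "General formulas for capacity of classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[17] A. T. James, "Distributions of matrix variates and latent roots derived from normal samples," *Ann. Math. Statist.*, vol. 35, 1964.

[18] B. Collins, "Product of random projections, Jacobi ensembles and universality problems arising from free probability," *Probab. Theory Relat. Fields*, vol. 133, 2005.

[19] B. M. Hochwald and T. L. Marzetta, "Unitary space-time modulation for multiple-antenna communications in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[20] V. Q. Vu and J. Lei, "Minimax sparse principal subspace estimation in high dimensions," *Ann. Statist.*, vol. 41, 2013.

[21] A. M. Tulino and S. Verdú, "Random matrix theory and wireless communications," *Found. Trends Commun. Inf. Theory*, vol. 1, 2004.
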